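\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Tor}{Tor}

\title{\bf\Large Consecutive cancellations through the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a filtered module over a regular local ring $R$. Rossi and Sharifan showed that negative consecutive cancellations lead from the graded Betti numbers of the associated graded module to the Betti numbers of $M$. With a theorem of Peeva, they deduced that negative and zero cancellations lead from the graded Betti numbers of $\Lex(I)$ to the Betti numbers of any ideal $I$ of $R$. We prove the first result by counting lengths in a long exact sequence of Koszul homology, without lifting resolutions and without spectral sequences. We also give a direct proof of Peeva's theorem in every characteristic, so that both results follow from the basic properties of the Koszul complex.
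\end{abstract}

\section{Introduction}

Let $I$ be an ideal of a regular local ring $(R,\n)$, and let $P=\gr_\n(R)$. The Hilbert function of $R/I$ is that of $P/I^*$, where $I^*$ is the ideal of initial forms of $I$. By Macaulay's theorem \cite{M} it is also the Hilbert function of $P/L$ for a unique lexicographic ideal $L=\Lex(I)$. Bigatti \cite{Bi}, Hulett \cite{Hu} and Pardue \cite{Pa} showed that the graded Betti numbers of $P/L$ bound those of $P/I^*$, and Peeva \cite{Pe} showed that the difference is accounted for by \emph{zero consecutive cancellations}. The passage from $P/I^*$ to $R/I$ is due to Rossi and Sharifan. They proved that, for any module with a good filtration, the Betti numbers arise from those of the associated graded module by \emph{negative consecutive cancellations} \cite[Theorem 3.1]{RS}. Hence the two kinds of cancellation together lead from $P/L$ to $R/I$ \cite[Theorem 4.1]{RS}.

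The aim of this paper is to give simpler proofs of these two theorems (Theorems \ref{filtered} and \ref{lex} below). The argument in \cite{RS} uses standard bases and a theorem of Robbiano \cite{Ro} to lift a graded free resolution to $R$. It then removes the units from the lifted matrices, keeping track of the positions of the remaining ones. Sammartano \cite{Sa} gave a second proof, which extends to $\Tor$ of two modules over any Noetherian local ring. He also starts from Robbiano's lifting, and then compares successive pages of a spectral sequence.

We construct no resolution. The Koszul complex of $M$ has a descending chain of subcomplexes which are eventually exact, and whose successive quotients compute the graded Betti numbers of the associated graded module, one degree at a time. We climb this chain, and at each step the connecting homomorphisms tell us how many cancellations to make. Lemma \ref{exact} and this induction are the whole proof. The chain and its eventual exactness go back to Serre's work on multiplicities \cite[Chapter IV]{Se}, and its description by means of the Rees module is well known (see for instance \cite{KS}). The count of lengths is the one familiar from the Morse inequalities.

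At this point Theorem \ref{lex} follows by quoting Peeva's theorem, as in \cite{RS}. Her proof, however, rests on Pardue's chain of deformations from an ideal to its lexicographic ideal. So that no difficulty is left inside a citation, in Section 4 we prove her theorem too, by showing that lexicographic segments minimize the rank of each Koszul differential (Proposition \ref{rank}). The tool is Green's hyperplane restriction theorem \cite{G}, of which we include a short proof. Green's theorem was used to bound Betti numbers by Chardin, Gasharov and Peeva \cite{CGP}. Closest to our Section 4 is the work of Caviglia and Kummini \cite{CK}, who obtain zero cancellations from a restriction theorem by induction on the number of variables, after deforming the ideal to one that is stable with respect to the last variable. An induction on Koszul ranks, for suitably stable monomial ideals, also appears in \cite{O}. Our induction applies directly to an arbitrary space of forms, so it needs no deformation, no initial ideal and no formula for the Betti numbers of $L$.

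\section{Preliminaries}

Throughout, $(R,\n)$ is a regular local ring with residue field $k$ and regular system of parameters $\mathbf z=z_1,\dots,z_n$. The initial forms $\mathbf x=x_1,\dots,x_n$ of the $z_t$ are the variables of $P=\gr_\n(R)=k[x_1,\dots,x_n]$. The field $k$ is arbitrary.

A \emph{filtered module} is a finitely generated $R$-module $M$ with a good $\n$-filtration $\MM$. This is a chain of submodules $M=M_0\supseteq M_1\supseteq\cdots$ such that $\n M_j\subseteq M_{j+1}$ for all $j$, with equality for large $j$. We put $M_j=M$ for $j<0$. The associated graded module $\gr_\MM(M)=\bigoplus_j M_j/M_{j+1}$ is finitely generated over $P$. We write $\beta_i(M)=\dim_k\Tor^R_i(M,k)$, and $\beta_{ij}(N)=\dim_k\Tor_i^P(N,k)_j$ for a graded $P$-module $N$.

Given elements $\mathbf y=y_1,\dots,y_n$ of a ring and a module $N$, the Koszul complex $K(\mathbf y;N)$ has terms $K_i(\mathbf y;N)=\bigoplus_{|\sigma|=i}Ne_\sigma$, where $\sigma\subseteq\{1,\dots,n\}$ and $e_\sigma$ is the exterior product of the $e_t$ with $t\in\sigma$. Its differential is determined by $\partial e_t=y_t$ and the Leibniz rule. In the graded case $e_t$ has degree one. We use two standard facts \cite[Section 1.6]{BH}. First, the homology $H_i(\mathbf y;N)$ is annihilated by $y_1,\dots,y_n$. Second, since $\mathbf z$ and $\mathbf x$ are regular sequences,
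\[
H_i(\mathbf z;M)\simeq\Tor^R_i(M,k),\qquad H_i(\mathbf x;N)_j\simeq\Tor_i^P(N,k)_j .
\]

For a filtered module $M$ and $j\ge0$, let $K^j$ be the subcomplex of $K(\mathbf z;M)$ with terms
\[
K^j_i=\bigoplus_{|\sigma|=i}M_{j-i}\,e_\sigma .
\]
Directly from the definitions,
\begin{equation}\label{pieces}
K^0=K(\mathbf z;M),\qquad K^j/K^{j+1}=K(\mathbf x;\gr_\MM(M))_j .
\end{equation}

\begin{lemma}[Serre]\label{exact}
The complex $K^j$ is exact for all large $j$.
\end{lemma}

\begin{proof}
Make $\mathcal M=\bigoplus_{p\ge0}M_p$ a graded module over $R[T_1,\dots,T_n]$ by letting $T_t$ act as the multiplication $z_t\colon M_p\to M_{p+1}$. It is finitely generated, because the filtration is good. The homology of $K(\mathbf T;\mathcal M)$ is therefore finitely generated. It is also annihilated by all the $T_t$, so it vanishes in large degrees. For $j\ge n$, the component of degree $j$ of $K(\mathbf T;\mathcal M)$ is $K^j$.
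\end{proof}

\section{Cancellations from $\gr_\MM(M)$ to $M$}

We recall the terminology of \cite{Pe,RS}. Consider a table $\{b_{ij}\}$ of non-negative integers, almost all zero; its \emph{totals} are the numbers $b_i=\sum_jb_{ij}$. A \emph{consecutive cancellation} subtracts $1$ from each of two positive entries $b_{ij}$ and $b_{i-1,j'}$ with $j\le j'$. It is \emph{negative} if $j<j'$, and \emph{zero} if $j=j'$. A sequence of numbers is \emph{obtained} from the table by cancellations if it is the sequence of totals after finitely many of them.

\begin{theorem}[{\cite[Theorem 3.1]{RS}}]\label{filtered}
Let $M$ be a filtered module over a regular local ring. The numbers $\beta_i(M)$ are obtained from the table $\{\beta_{ij}(\gr_\MM(M))\}$ by negative consecutive cancellations.
\end{theorem}

\begin{proof}
Write $\beta_{ij}=\beta_{ij}(\gr_\MM(M))$, and let $h_i^j$ be the length of $H_i(K^j)$. We prove the following by descending induction on $j$:
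\begin{quote}
\emph{The numbers $h_0^j,h_1^j,\dots$ are finite, and are obtained from the table $\{\beta_{ip}:p\ge j\}$ by negative consecutive cancellations.}
\end{quote}
By \eqref{pieces}, the case $j=0$ is the theorem. For large $j$ the table is zero, and so are the $h^j_i$ by Lemma \ref{exact}.

Assume the statement for $j+1$, and consider the long exact sequence
\[
\cdots\xrightarrow{\delta_{i+1}}H_i(K^{j+1})\to H_i(K^j)\to H_i(K^j/K^{j+1})\xrightarrow{\ \delta_i\ }H_{i-1}(K^{j+1})\to\cdots
\]
By \eqref{pieces}, $H_i(K^j/K^{j+1})$ has length $\beta_{ij}$. If $c_i$ denotes the length of the image of $\delta_i$, then $c_0=0$ and
\begin{equation}\label{count}
c_i\le\beta_{ij},\qquad c_i\le h_{i-1}^{j+1},\qquad
h_i^j=(\beta_{ij}-c_i)+(h_i^{j+1}-c_{i+1}).
\end{equation}
First perform the cancellations given by the inductive hypothesis. They leave each $\beta_{ij}$ untouched, and in homological degree $i-1$ they leave entries of degree greater than $j$ with sum $h^{j+1}_{i-1}$. Then, for every $i\ge1$, cancel $c_i$ units of $\beta_{ij}$ against $c_i$ units of those entries. The two inequalities in \eqref{count} make this possible, and these cancellations are negative. By the equality in \eqref{count}, the total remaining in homological degree $i$ is $h_i^j$.
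\end{proof}

The next example displays a cancellation as a connecting homomorphism.

\begin{example}
Let $M=k[[z_1,z_2]]/(z_1^2-z_2^3,\,z_1z_2)$ with the $\n$-adic filtration. Its associated graded module $P/(x_1^2,x_1x_2,x_2^4)$ has the minimal resolution
\[
0\to P(-3)\oplus P(-5)\to P(-2)^2\oplus P(-4)\to P .
\]
The summand $P(-3)$ corresponds to the cycle $z_1e_1\wedge e_2$ of $K^3/K^4$. Its boundary in $K^3$ is $z_1^2e_2-z_1z_2e_1=z_2^3e_2$. This element is nonzero in $H_1(K^4)$, since $\partial K^4_2$ is spanned by $z_2^3e_1$. Thus at the step $j=3$ we cancel $P(-3)$ against $P(-4)$, and the Betti numbers of $M$ are $1,2,1$.
\end{example}

\section{Cancellations from $\Lex(I)$ to $I$}

Order the monomials of $P$ lexicographically, with $x_1>\dots>x_n$. A \emph{lex segment} in $P_d$ is the span of an initial set of monomials of degree $d$, starting from the largest. For a subspace $V\subseteq P_d$, let $\Lex(V)$ be the lex segment in $P_d$ of the same dimension. For a homogeneous ideal $J$, the lexicographic ideal with the same Hilbert function is $\Lex(J)=\bigoplus_d\Lex(J_d)$. For an ideal $I$ of $R$ we have $\gr_\n(R/I)=P/I^*$, and we put $\Lex(I)=\Lex(I^*)$.

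\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{lex}
Let $I$ be an ideal of a regular local ring $R$. The numbers $\beta_i(R/I)$ are obtained from the table $\{\beta_{ij}(P/\Lex(I))\}$ by zero and negative consecutive cancellations.
\end{theorem}

\begin{proof}
By Theorem \ref{peeva} below, zero cancellations turn the table of $P/\Lex(I)$ into that of $P/I^*$. Now apply Theorem \ref{filtered} to $R/I$ with the $\n$-adic filtration.
\end{proof}

\begin{theorem}[{Peeva \cite[Theorem 1.1]{Pe}}]\label{peeva}
For every homogeneous ideal $J$ of $P$, a sequence of zero consecutive cancellations turns the table $\{\beta_{ij}(P/\Lex(J))\}$ into the table $\{\beta_{ij}(P/J)\}$.
\end{theorem}

The rest of the paper proves Theorem \ref{peeva} from scratch. Extending the field changes neither Hilbert functions nor graded Betti numbers, so from now on $k$ is infinite.

Let $P'=k[x_1,\dots,x_{n-1}]$. For a subspace $V\subseteq P_d$ and a nonzero linear form $x$, let $V|_x$ be the image of $V$ in $P/(x)\simeq P'$, and let $V:x=\{f\in P_{d-1}: xf\in V\}$. Then
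\begin{equation}\label{split}
\dim V=\dim V|_x+\dim(V:x).
\end{equation}
We call $x$ \emph{general for $V$} if it maximizes $\dim V|_x$, or equivalently minimizes $\dim(V:x)$. If $L$ is a lex segment, then $L|_{x_n}=L\cap P'$ and $L:x_n$ are lex segments of $P'$ and $P$ respectively, and $L=L|_{x_n}\oplus x_n(L:x_n)$.

The following is Green's restriction theorem \cite{G}. We keep his induction on two general hyperplanes, and replace the calculation with binomial expansions by a comparison of monomials.

\begin{lemma}[Green]\label{green}
Let $x$ be general for $V\subseteq P_d$, and let $L=\Lex(V)$. Then $\dim V|_x\ge\dim L|_{x_n}$. Equivalently, $\dim(V:x)\le\dim(L:x_n)$.
\end{lemma}

\begin{proof}
The two forms are equivalent by \eqref{split}, and they do not depend on the choice of the general form $x$. We use induction on $n+d$. If $n=1$ or $d=0$, then $V=L$ is $0$ or $P_d$ and the claim is clear. Let $n\ge2$ and $d\ge1$. Each of the spaces
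\[
V+xP_{d-1},\qquad V+yP_{d-1},\qquad V+xyP_{d-2},\qquad V+xP_{d-1}+yP_{d-1}
\]
has its largest dimension on a nonempty Zariski open set of pairs $(x,y)\in P_1\times P_1$. Choose linearly independent $x,y$ in all four open sets. The four conditions give, in order, that $x$ is general for $V$, that $y$ is general for $V$, that $y$ is general for $V:x$, and that the class of $x$ is general for $V|_y$.

Put $A=\Lex(V|_y)\subseteq P'_d$ and $B=\Lex(V:x)\subseteq P_{d-1}$. Then $\dim A=\dim V|_x$, so $\dim A+\dim B=\dim V$. The inductive hypothesis for $V:x$, the inclusion $(V:x)|_y\subseteq V|_y:x$, and the inductive hypothesis for $V|_y$ give
\[
\dim B|_{x_n}\le\dim\,(V:x)|_y\le\dim(V|_y:x)\le\dim(A:x_{n-1}).
\]
The two outer spaces are lex segments in $P'_{d-1}$, hence $x_{n-1}B|_{x_n}\subseteq A$.

Suppose that $\dim A<\dim L|_{x_n}$. Then $L$ contains a monomial $u\in P'\setminus A$, and $u$ is smaller than every monomial of $A$. Let $m$ be a monomial of $B$, and let $m'$ be obtained from it by substituting $x_{n-1}$ for $x_n$. Since $m'\ge m$, we have $m'\in B|_{x_n}$. So $x_{n-1}m'\in A$, and $x_{n-1}m'>u$. Both of these monomials lie in $P'_d$, so their comparison is decided by the exponents of $x_1,\dots,x_{n-2}$. These exponents are the same in $x_{n-1}m'$ and in $x_nm$, and therefore $x_nm>u$. It follows that $L$ contains $A\oplus x_nB\oplus ku$, which has dimension $\dim V+1$. This is a contradiction.
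\end{proof}

For $V\subseteq P_d$, set
\[
K_i(V)=\bigoplus_{|\sigma|=i}Ve_\sigma\subseteq K_i(\mathbf x;P),\qquad \rho_i(V)=\dim\partial K_i(V).
\]
Since $K(\mathbf x;P)=P\otimes\bigwedge P_1$, the number $\rho_i(V)$ is invariant under linear changes of coordinates.

\begin{proposition}\label{rank}
Let $V\subseteq P_d$ be a subspace and $L\subseteq P_d$ a lex segment with $\dim L\le\dim V$. Then $\rho_i(L)\le\rho_i(V)$ for every $i$.
\end{proposition}

\begin{proof}
Shrinking $V$, we may assume that $L=\Lex(V)$. We use induction on $n$. If $n=1$ then $V=L$, and $\rho_0$ is always zero, so let $n\ge2$ and $i\ge1$. After applying a change of coordinates to $V$, we may assume that $x_n$ is general for $V$.

Let $K'_i(V)$ be the sum of the $Ve_\sigma$ with $|\sigma|=i$ and $n\notin\sigma$, so that $K_i(V)=K'_i(V)\oplus e_n\wedge K'_{i-1}(V)$. We have
\begin{equation}\label{leibniz}
\partial(e_n\wedge a)=x_na-e_n\wedge\partial a .
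\end{equation}
The term $x_na$ shows that $\partial$ is injective on $e_n\wedge K'_{i-1}(V)$. Hence the image $D(V)$ of this space has dimension $\binom{n-1}{i-1}\dim V$. Setting $x_n=e_n=0$ gives a map of complexes $K(\mathbf x;P)\to K(x_1,\dots,x_{n-1};P')$, which kills $D(V)$ and maps $\partial K_i(V)$ onto $\partial K_i(V|_{x_n})$. Thus
\begin{equation}\label{lower}
\rho_i(V)\ge\binom{n-1}{i-1}\dim V+\rho_i(V|_{x_n}),
\end{equation}
where the last term is computed over $P'$.

For $L$ the reverse inequality holds. Indeed, let $a\in K'_i(L:x_n)$. Since $L$ is a lex segment, $P_1(L:x_n)\subseteq L$, and so $\partial a\in K'_{i-1}(L)$. Applying $\partial$ to \eqref{leibniz} gives $\partial(x_na)=\partial(e_n\wedge\partial a)\in D(L)$. From $L=L|_{x_n}\oplus x_n(L:x_n)$ we conclude that $\partial K_i(L)=D(L)+\partial K'_i(L|_{x_n})$. Thus
\begin{equation}\label{upper}
\rho_i(L)\le\binom{n-1}{i-1}\dim L+\rho_i(L|_{x_n}).
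\end{equation}
By Lemma \ref{green} and the inductive hypothesis, $\rho_i(L|_{x_n})\le\rho_i(V|_{x_n})$. Now compare \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peeva}]
We may assume $J\ne P$. Put $L=\Lex(J)$. The tables of $P/J$ and $P/L$ consist of $\beta_{00}=1$ and the tables of $J$ and $L$ shifted by one homological degree, so it suffices to compare $J$ and $L$. The component of degree $j$ of $K(\mathbf x;J)$ has terms $K_i(J_{j-i})$. Hence
\[
\beta_{ij}(J)=\binom ni\dim J_{j-i}-\rho_i(J_{j-i})-\rho_{i+1}(J_{j-i-1}),
\]
and the same formula holds for $L$. Put $c_{ij}=\rho_i(J_{j-i})-\rho_i(L_{j-i})$. Then $c_{0j}=0$, Proposition \ref{rank} gives $c_{ij}\ge0$, and
\[
\beta_{ij}(L)=\beta_{ij}(J)+c_{ij}+c_{i+1,j}.
\]
In particular almost all $c_{ij}$ vanish. Cancelling $c_{ij}$ times between the positions $(i,j)$ and $(i-1,j)$, for all $i\ge1$ and all $j$, turns the table of $L$ into the table of $J$.
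\end{proof}

\end{document}
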